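\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\P{{\mathbb P}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\G{{\mathcal G}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Remk}[Thm]{Remark}

\begin{document}

\title[Secant defective manifolds]{Classification of secant defective manifolds beyond the conic-connected range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\P^N$ be a nondegenerate complex projective manifold of dimension $n$ whose secant variety has dimension at most $2n$. Zak proved that $N\le\binom{n+2}{2}-1$, and Han classified the manifolds for which $N$ is within $n-2$ of this bound. They are all conic-connected.

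We classify these manifolds for $N>(n+3)(n+8)/6$. Up to isomorphic projection there are five families. One of them is not conic-connected and contains manifolds of general type. If $X$ is conic-connected or has secant defect at least $3$, the classification holds for $N\ge n^2/8+2n$, and here the coefficient $1/8$ is optimal. The main tool is that a general entry locus is mapped birationally by every linear projection under which the secant variety remains proper.
\end{abstract}

\maketitle

\section*{Introduction}

By a \emph{manifold} we mean a smooth irreducible complex projective variety. Let $X\subset\P^N$ be a nondegenerate manifold of dimension $n$ with secant variety $SX$. Its \emph{secant defect} is $\delta=\delta(X)=2n+1-\dim SX$, and $X$ is \emph{secant defective} if $\delta>0$.

The study of secant defective varieties of small dimension goes back to Severi and Scorza. For dimension $4$ we refer to Fujita and Roberts \cite{FR} and to Chiantini, Ciliberto and Russo \cite{CCR}. In arbitrary dimension one looks for a classification when $N$ is large. Zak \cite{Z} proved that $N\le M(n):=\binom{n+2}{2}-1$, with equality only for $v_2(\P^n)$. The case $N=M(n)-1$ was settled by Mu\~noz, Sierra and Sol\'a Conde \cite{MSS}. Let $B^n_s$, $0\le s\le n-2$, be the projection of $v_2(\P^n)$ from the span of $v_2(\P^s)$. Han \cite{H} extended these results as follows.

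\begin{Thm}[Han]
Let $X\subset\P^N$ be a nondegenerate secant defective manifold of dimension $n\ge2$ with $SX\ne\P^N$ and $N\ge M(n)-(n-2)$. Then $\delta=1$, two general points of $X$ lie on a conic in $X$, and $X$ is an isomorphic projection of $v_2(\P^n)$ or of some $B^n_s$.
\end{Thm}

Here and below the identity counts as an isomorphic projection. Our main result (Theorem \ref{main} and Corollary \ref{list}) lowers the bound from about $n^2/2$ to about $n^2/6$.

\begin{Thm}\label{intro}
Let $X\subset\P^N$ be a nondegenerate secant defective manifold of dimension $n$ with
\[N>\frac{(n+3)(n+8)}{6}.\]
Then $X$ is an isomorphic projection of $v_2(\P^n)$, of some $B^n_s$, of a Segre variety $\P^a\times\P^b$, of a hyperplane section of a Segre variety, or of a hypersurface section of the cone with vertex a point over a Segre variety.
\end{Thm}

The manifolds of the last family occur up to $N=\lfloor (n+2)^2/4\rfloor$, and most of them are of general type. So below this value the problem can no longer be reduced, as in \cite{H}, to the classification of conic-connected manifolds by Ionescu and Russo \cite{IR}.

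As in \cite{MSS}, we use iterated tangential projections. In Section \ref{sec2} we prove that entry loci project birationally, which lets us lift conics from a projection back to $X$. For every $\delta$ this gives a bound $N\le n^2/(2\delta+2)+O(n)$ for manifolds which are not conic-connected; Zak's bound for all manifolds of defect $\delta$ is $n^2/(2\delta)+O(n)$. In Section \ref{sec3} we treat the case in which the conics do not lift, and recover the cone over the Segre variety.

Grassmannians of lines have $N=n(n+6)/8$, so the best one can hope for is that Theorem \ref{intro} holds for $N>n^2/8+O(n)$. We prove this if $X$ is conic-connected or $\delta\ge3$. We have not been able to prove it in the remaining cases.

\section{Preliminaries}\label{sec1}

From now on $X\subset\P^N=\P(V)$ is a nondegenerate secant defective manifold of dimension $n$ with $SX\neq\P^N$, and $H$ is its hyperplane class. A variety is \emph{conic-connected} if two general points lie on an irreducible conic contained in it. We write $\hat Y$ for the affine cone over $Y$, and use the same letter for a point and for a vector representing it. The space $T_yY$ is the \emph{vector} space tangent to $\hat Y$ at $y$. We put $T_x=T_xX$, and $T_I=\sum_{x\in I}T_x$ for a finite set $I\subset X$.

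We use Terracini's lemma freely. By \cite{FH} the tangent variety of $X$ is $SX$, and by \cite[Ch.~I]{Z} the Gauss map of $X$ is finite and birational.

A \emph{projection} of $X$ is the closure $Y\subset\P(V_Y)$ of its image under a quotient map $\pi:V\to V_Y=V/K$. It may be singular and of smaller dimension. Its tangent variety is again $SY$. If $Y$ is not linear, then $\delta(Y)\ge\delta$ by \cite[\S3.1]{MSS}. We call $Y$ \emph{admissible} if $SY\ne\P(V_Y)$. In that case $Y$ has codimension at least $2$, so by the trisecant lemma a general secant line meets $Y$ in just two reduced points.

For a smooth point $y\in\hat Y$, let $II_y:S^2T_yY\to V_Y/T_yY$ be the second fundamental form, and put
\[Bs_y=\{u\in T_yY: II_y(u,u)=0\}.\]
For general $y$ the kernel $\G_y$ of $II_y$ is the cone over the Gauss fibre through $y$. Let $q=q_y$ be the form induced on $R=R_y=T_yY/\G_y$. We write $m(Y)=\dim R$ for the dimension of the Gauss image and $c(Y)$ for the codimension of $Y$. Finally, $Y_k$ is the projection of $Y$ from $k$ general tangent spaces. Thus $\dim Y_{k+1}=\dim Y_k-\delta(Y_k)$.

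Part (a) of the next lemma is well known for $Y=X$; see \cite{L} and \cite[Proposition 1.2]{H}.

\begin{Lem}\label{sff}
Let $Y$ be a nonlinear projection of $X$ and let $y\in Y$ be general.
\begin{itemize}
\item[(a)] $\hat Y_1$ is the closure of $\{q(v,v):v\in R\}$. In particular $c(Y_1)\ge c(Y)-m(Y)$, and every nonlinear projection of $Y_1$ is conic-connected.
\item[(b)] For general $v\in R$, the space
\[G(v)=\{w\in R: q(w,R)\subset q(v,R)\}\]
has dimension $m(Y)-m(Y_1)\ge1$ and dominates the Gauss fibre of $Y_1$ through $q(v,v)$.
\item[(c)] If $k$ general tangent spaces of $Y$ do not span $V_Y$, then $Bs_y$ has codimension at least $k$ in $T_yY$.
\end{itemize}
\end{Lem}

\begin{proof}
(a) Projecting an arc through $y$ shows that $q(v,v)\in\hat Y_1$. The tangent space to the tangent variety at a general point of $T_yY$ is $q(v,R)$ modulo $T_yY$. Since the tangent variety is $SY$, we get $\dim q(v,R)=\dim\hat Y_1$, which proves the first assertion. Conics are obtained as images of lines of $\P(R)$.

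(b) The tangent space to $\hat Y_1$ at $q(v,v)$ is $q(v,R)$, and the fibre of $v\mapsto q(v,R)$ through $v$ is open in $G(v)$.

(c) A hyperplane containing $T_yY$ and $k-1$ further general tangent spaces gives, by (a), a nonzero quadratic form on $T_yY$. This form vanishes on $Bs_y$ and has $k-1$ general vectors $v_i$ in its kernel. It therefore vanishes on $Bs_y+\langle v_1,\dots,v_{k-1}\rangle$, which would be dense if the codimension were less than $k$.
\end{proof}

Let $Y$ be admissible and let $y,y'\in Y$ be general. The \emph{contact locus} $\Gamma_Y$ is the union of the components through $y$ and $y'$ of the closure of $\{z: T_zY\subset T_yY+T_{y'}Y\}$. Let $\gamma(Y)$ be its dimension and $\Pi_Y\subset V_Y$ its span. By \cite[\S3]{CC}, $\Gamma_Y$ is smooth at $y$ and $y'$, it is the contact locus of any two of its general points, and
\begin{equation}\label{contact}
\gamma(Y)=\dim Y-m(Y_1)\ge\delta(Y),\qquad \dim\Pi_Y=2\gamma(Y)+2-\delta(Y).
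\end{equation}
If $y'$ projects to $q(v,v)\in\hat Y_1$, then $T_y\Gamma_Y/\G_y=G(v)$: differentiation gives one inclusion, and the dimensions agree. We write $\Gamma,\Pi,\gamma$ when $Y=X$.

Let $\mathcal S$ be the abstract secant variety, a $\P^1$-bundle over the blow-up of $X\times X$ along the diagonal. We write its points as $(x,x',p)$, and let $\mathcal E\subset\mathcal S$ be the divisor over the diagonal. For general $(x,x',p)$, the fibre of $\mathcal S\to SX$ over $p$ is smooth of dimension $\delta$. Let $\Sigma$ be its component through $(x,x',p)$.

This component meets $\mathcal E$. Otherwise, writing the vector $p$ as $x+x'$ would define a nonconstant morphism $\Sigma\to V\times V$. Hence $\Sigma$ is invariant under the exchange of $x$ and $x'$, which fixes $\mathcal E$ pointwise. Its image $\mathrm{pr}_1(\Sigma)\subset X$, a component of the entry locus of $p$, thus contains both $x$ and $x'$. It lies in $\Gamma$, so $\Gamma$ is irreducible. Note that $\pi(\Gamma)\subset\Gamma_Y$ for every admissible $Y$.

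We call $X$ \emph{prime Fano of index $i$} if $\mathrm{Pic}(X)=\Z H$ and $-K_X=iH$ with $i>0$.

\begin{Thm}[Ionescu, Russo \cite{IR}]\label{IR}
A linearly normal conic-connected manifold of dimension $n$ is a prime Fano manifold of index at least $(n+1)/2$, or $v_2(\P^n)$, or some $B^n_s$, or a Segre variety $\P^a\times\P^b$, or a hyperplane section of a Segre variety.
\end{Thm}

\begin{Remk}\label{lines}
The prime Fano manifolds of Theorem \ref{IR} are covered by lines; see \cite[Remark 1.6]{H}. Fix a component of the variety of lines which covers $X$. Its members through a general point $x$ form a smooth variety $\mathcal L\subset\P^{n-1}$ of pure dimension $p=i-2\ge(n-3)/2$, on which $II_x$ vanishes.

Suppose that $\mathcal L$ is irreducible. Hwang and Mok \cite[\S\S1.2--1.3]{HM} showed that the distribution spanned by $\hat{\mathcal L}$ is integrable if its rank is less than $2p+2$, and that for Picard number one it is integrable only if its rank is $n$. So $\mathcal L$ spans at least a hyperplane of $\P^{n-1}$.
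\end{Remk}

\section{Conic-connectedness and linear projections}\label{sec2}

The smoothness of $X$ at special points enters through the following lemma.

\begin{Lem}\label{rigid}
Let $Y$ be the projection of $X$ from $K$, let $x\in X$ be general and let $y=\pi(x)$. Let $F\subset X$ be the closure of the fibre of $X\setminus\P(K)\to Y$ over $y$, and put $F_\infty=F\cap\P(K)$.
\begin{itemize}
\item[(a)] If $z\in X\cap\P(K)$, then $\pi(T_z)\subset\hat Y$. If $z\in F_\infty$, then $\pi(T_z)\subset Bs_y$.
\item[(b)] Let $\Omega\subset\P(T_x)$ be open with complement of codimension at least $2$. Let $Z\subset\Omega\times F$ be closed and disjoint from $\Omega\times F_\infty$. Then every component of $Z$ which dominates $\Omega$ has the form $\Omega\times\{z\}$.
\end{itemize}
\end{Lem}

\begin{proof}
(a) If $z(t)$ is an arc in $\hat X$ with $z(0)\in K$, then $\pi(z'(0))=\lim\pi(z(t))/t$ lies in $\hat Y$. For $z\in\hat F\setminus\{0\}$ write $\pi(z)=\phi(z)y$. If $\phi(z)\neq0$, the chain rule gives $\pi(T_z)\subset T_yY$ and
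\[\phi(z)\,\pi\bigl(II_z(u,u)\bigr)=II_y(\pi u,\pi u)\quad\text{in }V_Y/T_yY,\qquad u\in T_z.\]
Since $X$ is smooth, both statements extend by continuity to $F_\infty$, where $\phi=0$.

(b) The variety $F\setminus F_\infty$ is affine, so the proper map $Z\to\Omega$ is finite. On a dominating component, the characteristic polynomial of an affine coordinate of $z$ has coefficients in $\mathcal O(\Omega)=\C$. So this coordinate is constant.
\end{proof}

Let $Y$ be admissible, and let $\mathcal S^\circ\subset\mathcal S$ be the preimage of the open set $SX^\circ=\{p\in SX:\pi(p)\notin\hat Y\}$. If $(z,z',p)\in\mathcal S^\circ$, then $z,z'\notin\P(K)$. This is clear for $z\neq z'$ and follows from Lemma \ref{rigid}(a) for $z=z'$. So there is a proper morphism
\[\Phi:\mathcal S^\circ\to SX^\circ\times Y\times Y,\qquad (z,z',p)\mapsto(p,\pi z,\pi z').\]

\begin{Prop}\label{bir}
For every admissible projection $Y$, the morphism $\Phi$ is birational onto its image.
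\end{Prop}

\begin{proof}
Let $x\in X$ be general and put $\Omega=\P(T_x)\setminus\P(\pi^{-1}Bs_y)$. By Lemma \ref{sff}(c), the complement of $\Omega$ has codimension at least $2$. By Lemma \ref{rigid}(a), the set $Z=\{(p,z)\in\Omega\times F:p\in T_z\}$ misses $\Omega\times F_\infty$. Its dominating components are therefore of the form $\Omega\times\{z\}$. For such a component $T_z=T_x$, and so $z=x$.

Now take a general $p\in T_x$ and suppose that $\Phi(z,z',p)=\Phi(x,x,p)$. If $z\ne z'$, then $\pi(p)\in\C y$, which is false. So $z=z'$ and $(p,z)\in Z$, whence $z=x$. The fibre of $\Phi$ through a general point of $\mathcal E$ is thus a single point.

In particular $\Phi|_{\mathcal E}$ is generically injective, hence generically unramified. Since $\pi(p)\notin\C y$, the scheme-theoretic preimage of the diagonal of $Y\times Y$ equals $\mathcal E$ near $(x,x,p)$. So the fibre is also reduced, and $\Phi$ is a closed immersion over a neighbourhood of its image.
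\end{proof}

\begin{Coro}\label{lift}
Let $Y$ be an admissible projection. Then $X$ is conic-connected in each of the following cases:
\begin{itemize}
\item[(a)] $Y$ is conic-connected and $\delta(Y)\le\delta$;
\item[(b)] $\pi(\Gamma)$ lies in a plane.
\end{itemize}
\end{Coro}

\begin{proof}
Let $(x,x',p)\in\mathcal S$ be general, and put $y=\pi x$, $y'=\pi x'$. We claim that there is a conic $\bar C\subset Y$ through $y,y'$ such that $\Phi(\Sigma)$ contains the curve of pairs of points of $\bar C$ collinear with $\pi p$.

In case (a), the locus of all pairs in $Y\times Y$ collinear with $\pi p$ is smooth of dimension $\delta(Y)$ at $(y,y')$. It therefore coincides there with $\Phi(\Sigma)$, which has dimension $\delta$, and any conic through $y,y'$ will do. In case (b), $\pi(\mathrm{pr}_1\Sigma)$ is an irreducible subvariety of a plane and passes through $y,y'$. It is a conic by the trisecant lemma. This proves the claim.

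By Proposition \ref{bir} this curve of pairs lifts birationally to a curve in $\Sigma$ through $(x,x',p)$ and $(x',x,p)$. Its first projection $C\subset X$ contains $x$ and $x'$, misses $\P(K)$, and maps birationally onto $\bar C$. Hence $C$ is a conic.
\end{proof}

\begin{Thm}\label{bounds}
\begin{itemize}
\item[(i)] If $X$ is not conic-connected, then
\[N+1\le\frac{(2n+\delta+5)^2}{8(\delta+1)}.\]
\item[(ii)] If $X$ is a conic-connected prime Fano manifold, or if $\delta\ge3$, then
\[N\le 2n+\frac{n^2-1}{8}.\]
\end{itemize}
\end{Thm}

For (ii) we need a variant of Castelnuovo's lemma, which says that an irreducible nondegenerate variety of codimension $c$ lies on at most $\binom{c+1}2$ independent quadrics.

\begin{Lem}\label{cones}
Let $q:S^2R\to R'$ be surjective, with $\dim R=m$. Suppose that the zero set of $q(v,v)$ contains irreducible cones $C_1,C_2,C_3$ such that $C_i+C_j$ is dense in $R$ for $i\ne j$. Then $\dim R'\le m(m+2)/8$.
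\end{Lem}

\begin{proof}
We use induction on $m$. We may assume that $R'\ne0$ and that the $C_i$ are components of the zero set. If two of them coincide, that one is nondegenerate of codimension at most $m/2$, and Castelnuovo's lemma applies. So let them be distinct.

Write a general $v$ as $v_i+v_j$ with $v_i\in C_i$ and $v_j\in C_j$ general. Then $R=T_{v_i}C_i+T_{v_j}C_j$ and $q(v_i,T_{v_i}C_i)=q(v_j,T_{v_j}C_j)=0$. Hence $q(v_i,R)=q(v,T_{v_j}C_j)$, so $v_i$ lies in the space $G(v)$ defined as in Lemma \ref{sff}.

Let $C_i'\subset\P(G(v))$ be the set of points lying on $C_i$ and on no other component. Since $G(v')=G(v)$ for general $v'\in G(v)$, the join of any two of the $C_i'$ is dense in $\P(G(v))$. All three lie on a quadric of $\P(G(v))$. This is impossible if $\P(G(v))$ is a point or a line. If it is a plane, two of the $C_i'$ contain curves. Their closures fill up the conic, leaving no room for the third.

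Thus $\dim G(v)\ge4$. Also $\dim q(v,R)\le m-1$, because $q(v,v_i-v_j)=0$. Induction applied to $S^2(R/G(v))\to R'/q(v,R)$ gives
\[\dim R'\le m-1+\frac{(m-4)(m-2)}8=\frac{m(m+2)}8.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounds}]
(i) Put $e=\delta+1$, and let $l\ge1$ be the first index for which $X_l$ is not admissible. By Lemma \ref{sff}(a) and Corollary \ref{lift}(a), $\delta(X_k)\ge e$ for $1\le k<l$. Hence $\dim\hat X_k\le n+2-ke$ for $k\le l$, and the inequality is strict for $k=0$. Either $X_l$ is linear, or $X_{l+1}$ is linear and $\dim\hat X_{l+1}\le n+3-(l+1)e$. Since $N+1=\sum\dim\hat X_k$, for some $h$ we have
\[N+1\le\sum_{k=0}^{h-1}(n+2-ke)=\frac{h(2n+4+e-he)}2\le\frac{(2n+4+e)^2}{8e}.\]

(ii) Let $X$ be conic-connected and prime Fano, and let $\mathcal L$ be as in Remark \ref{lines}. By Lemma \ref{sff}(a), $II_x$ gives $N-n$ independent quadrics through $\mathcal L$. We must show that $N-n\le n+(n^2-1)/8$.

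Suppose that $\mathcal L$ is irreducible. Then it is nondegenerate of codimension at most $(n+1)/2$, or it spans a hyperplane and has codimension at most $(n-1)/2$ in it. In both cases Castelnuovo's lemma gives the bound.

Suppose that $\mathcal L$ has exactly two components. The Stein factorization of the normalized universal line over $X$ gives a normal double cover $X^+\to X$. As $X$ is simply connected of Picard number one, the branch divisor is nonempty and ample, so it meets a general line. But this line is free, so the universal family is smooth over $X$ along it. Hence $X^+\to X$ has a local section at every point of the line, a contradiction.

Suppose that $\mathcal L$ has at least three components. They are disjoint, so the sum of the cones over any two of them has dimension at least $n-1$. For general $v\in R_x$, Lemma \ref{cones} applies to $q$ modulo $q(v,R_x)$, as a form on $R_x/\C v$. This gives the bound.

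Finally let $\delta\ge3$. The manifolds listed explicitly in Theorem \ref{IR} have $\delta\le2$. So either we are in the case just treated, or (i) gives $N+1\le(n+4)^2/8$, which is stronger.
\end{proof}

\section{Secant defective manifolds beyond the conic-connected range}\label{sec3}

\begin{Thm}\label{main}
Let $X\subset\P^N$ be a nondegenerate secant defective manifold of dimension $n$ with $N>(n+3)(n+8)/6$. Then one of the following holds:
\begin{itemize}
\item[(i)] $X$ is conic-connected and is not prime Fano;
\item[(ii)] $\delta=1$, and $X$ is an isomorphic projection of the intersection of a cone over $\P^a\times\P^b$, where $a+b=n$ and the vertex is a point, with a hypersurface of degree at least $2$ missing the vertex.
\end{itemize}
\end{Thm}

The hypothesis implies $N>3n+1$, so $SX\ne\P^N$. Put $m_k=m(X_k)$, $c_k=c(X_k)$ and
\[\beta(m)=\frac{m^2+3m+26}{6}.\]
We first describe a tangential projection at which $m_k$ drops by at most two.

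\begin{Lem}\label{step}
Suppose that $X$ is not conic-connected, and that $m_k-m_{k+1}\le2$ and $c_k>\beta(m_k)$ for some $k\ge1$. Let $X_k^\sharp$ be the projection of $X_k$ from its (possibly empty) vertex. Then $X_k^\sharp$ has generically finite Gauss map, $\gamma(X_k^\sharp)=\delta(X_k^\sharp)=2$, $m_{k+1}=m_k-2$ and $\delta=1$.
\end{Lem}

\begin{proof}
Put $Y=X_k^\sharp$ and $m=m_k$. Then $m(Y)=m$, $c(Y)=c_k>m$ and $Y_1=X_{k+1}$. So $Y$ is admissible and conic-connected, $m\ge2$, and $\dim G(v)\le2$. If the Gauss map of $Y$ is generically finite, then \eqref{contact} and Corollary \ref{lift}(a) give
\[2\ge m_k-m_{k+1}=\gamma(Y)\ge\delta(Y)\ge\delta+1,\]
and we are done. Assume therefore that $\dim\G_y\ge2$.

We use the classical operators attached to a degenerate Gauss map; see \cite{AG}. For a local section $w$ of the bundle $\G$ on $\hat Y$, the derivatives $\partial_uw$ lie in $T_yY$. The rule $\chi_w(u)=\partial_uw \bmod \G_y$ defines a linear map $\chi:\G_y\to\mathrm{End}(R)$ with $\chi_y=\mathrm{id}$. Symmetry of second derivatives gives
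\begin{equation}\label{adj}
q(\chi_wu,u')=q(u,\chi_wu').
\end{equation}

Suppose that all $\chi_w$ are scalar, so that $\G_y=\C y\oplus\ker\chi$. For a section $w$ of $\ker\chi$ write $\partial_uw\equiv\lambda(u)y$ modulo $\ker\chi$. Differentiating again gives $\lambda(u)u'=\lambda(u')u$ in $R$, so $\lambda=0$. Then $\ker\chi$ is constant and $Y$ is a cone, which it is not.

So some $\chi_w$ is not scalar. By \eqref{adj}, $\chi_w^jv\in G(v)$ for all $j$. Hence $G(v)=\langle v,\chi_wv\rangle$ for general $v$, and $\chi_w$ has minimal polynomial of degree $2$. Subtracting a suitable eigenvalue from $\chi_w$ gives an operator $\epsilon$ of rank $r$ with $1\le r\le m/2$. By \eqref{adj}, the space $\Lambda$ spanned by $q(\epsilon R,R)$ has dimension at most $\binom{r+1}2$.

Let $K'\subset V_Y$ be the preimage of $\Lambda$, and let $Y'$ be the projection of $Y$ from $K'$. Then $\hat Y'$ is parametrized by a quadratic map on $R/\epsilon R$, so the cone over $SY'$ has dimension at most $2(m-r)-1$. By convexity in $r$,
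\[\binom{r+1}2+2(m-r)-1\le\max\Bigl\{2m-2,\ \frac{m^2+10m-8}8\Bigr\}<\beta(m).\]
Thus $Y'$ is admissible.

Let $y'\in Y$ be another general point, with image $q(v,v)$ in $\hat Y_1$. The space $\G_{y'}$ maps into the Gauss fibre of $Y_1$, which lies in $\C q(v,v)+\Lambda$ by Lemma \ref{sff}(b). So $\G_{y'}=\C y'\oplus(\G_{y'}\cap K')$. Hence near $y'$ there is a section $w'$ of $\G\cap K'$ with $\chi_{w'}$ not scalar, and its derivatives lie in $K'$.

The tangent space at $y'$ to a general contact locus $\Gamma_Y$ through $y'$ is $\langle v',\chi_{w'}v'\rangle$ modulo $\G_{y'}$, for some $v'$. It is therefore contained in $K'+\langle y',v'\rangle$. So the image of $\Gamma_Y$ in $Y'$ is a curve. This curve is planar, because two general points of $\Gamma_Y$ lie on a conic in $\Gamma_Y$. This contradicts Corollary \ref{lift}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $(n+3)(n+8)/6>2n+(n^2-1)/8$, Theorem \ref{bounds}(ii) gives (i) if $X$ is conic-connected. Assume from now on that it is not.

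\medskip
\emph{Step 1: a projection mapping $\Gamma$ into $\P^3$.}
Put $\mu_j=n+1-3j$. By \eqref{contact} and Corollary \ref{lift}(b) we have $\gamma\ge2$, that is, $m_1\le\mu_1$. Also $c_1\ge N-2n>\beta(\mu_1)$. Since $\beta(m)-\beta(m-3)=m$, the inequalities $m_j\le\mu_j$ and $c_j>\beta(\mu_j)$ imply $c_{j+1}>\beta(\mu_{j+1})>0$. As $\mu_j$ is eventually negative, there is a $k\ge1$ with
\[m_k\le\mu_k,\qquad c_k>\beta(m_k),\qquad m_{k+1}\ge\mu_{k+1}+1=n-3k-1.\]
Lemma \ref{step} applies to this $k$. In particular $\delta=1$.

For every integer $m$ we have $\beta(m)-(3m-5)=(m-7)(m-8)/6\ge0$. Hence
\[c_{k+3}\ge c_k-m_k-(m_k-2)-(m_k-3)>0.\]
So $X_{k+2}$ is admissible, and $k+4$ general tangent spaces do not span $V$.

Let $I$ consist of $k+1$ or $k+2$ general points. The image of $\Pi$ in $V/T_I$ has dimension at most $4$ by Lemma \ref{step} and \eqref{contact}, and at least $4$ by Corollary \ref{lift}(b). So for $|I|=k+1$ the space $\Pi\cap T_I$ does not change when a general point is added to $I$. It is then also unchanged when one point is exchanged for another, and so it is independent of $I$. Therefore it equals $\Pi\cap K$, where
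\[K=\bigcap_{I\text{ general},\ |I|=k+1}T_I.\]

Let $\pi:X\dashrightarrow Y$ be the projection from $K$. Then $\dim\pi(\Pi)=4$ and $Y_{k+1}=X_{k+1}$. By Corollary \ref{lift}(a), $\delta(Y_j)\ge2$ for $1\le j\le k$. Hence
\begin{equation}\label{Y2}
\dim Y_2\ge m_{k+1}+2(k-1)\ge n-k-3.
\end{equation}

\medskip
\emph{Step 2: the contact loci stay away from $F_\infty$.}
Fix a general $x\in X$, and let $y,F,F_\infty$ be as in Lemma \ref{rigid}. For general $v\in\P(T_x)$, let $\Theta_v\subset V$ be the preimage of $II_x(v,T_x)$. It has dimension $2n+1$ and equals $T_x+T_{x'}$, where $x'\in X$ projects to $II_x(v,v)$. Let $\Gamma_v$ be the contact locus of $x$ and $x'$.

The map $v\mapsto\Theta_v$ to the Grassmannian extends to an open set $\Omega\subset\P(T_x)$ whose complement has codimension at least $2$. Put
\[Z=\{(v,z)\in\Omega\times F: T_z\subset\Theta_v\}.\]
We claim that the image of $Z\cap(\Omega\times F_\infty)$ in $\Omega$ has codimension at least $2$.

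Let $(v,z)$ lie in this intersection. By Lemmas \ref{rigid}(a) and \ref{sff}(c), $\pi(T_z)$ has codimension at least $k+4$ in $T_yY$. Since $\dim\Theta_v/T_z=n$, we get
\[\dim II_y(\pi v,T_yY)\le\dim\pi(\Theta_v)/T_yY\le n-k-4.\]
If the claim fails, a general line $\ell\subset\P(T_x)$ contains such a $v$. By Lemma \ref{sff}(a), the span of $II_y(\pi\ell,T_yY)$ has dimension $\dim\hat Y_1+\dim\hat Y_2$, and one general point of $\ell$ contributes $\dim\hat Y_1$. So $\dim\hat Y_2\le n-k-4$, contrary to \eqref{Y2}. This proves the claim.

After removing a closed set of codimension at least $2$ from $\Omega$, we may thus assume that
\begin{equation}\label{away}
Z\cap(\Omega\times F_\infty)=\emptyset.
\end{equation}
By Lemma \ref{rigid}(b) there is a finite set $F_0\subset F$, independent of $v$, which contains $\Gamma_v\cap F$ for general $v$.

\medskip
\emph{Step 3: $SX$ is a cone.}
By Step 2, $\Gamma$ maps generically finitely onto its image $Q\subset\P^3$, say with degree $d$. Since $\gamma\ge2$, the trisecant lemma shows that $Q$ is a quadric surface and that $Y\cap\P^3$ contains no plane. So $\Gamma$ is a surface in $\P(\Pi)=\P^4$, and $\P(\Pi\cap K)$ is a point $o$.

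Suppose that $d=1$. As $\deg\Gamma\ge3$, we have $o\in\Gamma$. By Lemma \ref{rigid}(a), the Zariski tangent space to $\Gamma$ at $o$ projects into $Y\cap\P^3$, hence into a line. So $\Gamma$ is smooth at $o$ and has degree $3$. It is not a cone over a twisted cubic, because $\mathrm{pr}_1(\Sigma)$ is irreducible and contains both $x$ and $x'$. So $\Gamma$ is a cubic scroll. But this surface is conic-connected, contrary to our assumption on $X$.

Thus $d\ge2$, and $o=\P(K)\cap\langle x,x''\rangle$ for some $x''\in F_0$. So $o$ does not depend on $x'$, and by symmetry it does not depend on $x$. Hence $SX$ is a cone with vertex $o$.

Let $X'$ be the projection of $X$ from $o$. Then $\dim X'=n$ and $\delta(X')=2$. We now regard $Q=Q_{x,x'}$ as the image of $\Gamma$ in $X'$, and we denote a general point of $X$ and its image by the same letter.

\medskip
\emph{Step 4: $Q$ is smooth.}
Put $U=X'$ if $o\notin X$, and $U=X'\setminus\P(T_o/\C o)$ if $o\in X$. In the second case the projection from $T_o$ is admissible, because $N>3n+1$. Corollary \ref{lift}(b) then gives $T_o\cap\Pi=\C o$. So in both cases $o\notin\Gamma$ and $Q\subset U$.

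Over $U$ the map $X\setminus\{o\}\to X'$ is proper and affine, hence finite. Locally its algebra is generated by one element over the normalization $U^\nu$. The minimal polynomial of this element is monic with coefficients in $\mathcal O_{U^\nu}$, so the map to $U^\nu$ is flat. Therefore $U^\nu$ is smooth.

We now argue as Fujita and Roberts \cite{FR} do for quadratic entry loci. Let $\hat U^\nu$ be the tautological $\C^*$-bundle over $U^\nu$. Its tangent bundle maps dominantly to the cone over $SX'$, and the fibre over a general $p$ is smooth of dimension $2$. We may take $p$ in the span of $Q$. The quadric $Q$ is normal, so it lifts to $U^\nu$, and the fibre contains a copy of $\{z\in\hat Q\setminus\{0\}:p\in T_zQ\}$. If $Q$ were a cone, this set would consist of two planes meeting along the vertex. That is impossible.

\medskip
\emph{Step 5: the rulings fill two linear spaces.}
Put $T=T_x/\C x$. For general $v\in T$, the plane $G(v)$ is the tangent plane at $x$ to the image $Q_v$ of $\Gamma_v$. Write $v=e_1(v)+e_2(v)$, with $e_1(v)$ and $e_2(v)$ tangent to the two rulings. For the moment this pair is unordered.

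Form $X_k^\sharp$ using general points $x_1,\dots,x_k$, and let $\rho$ be the differential at $x$ of $X\dashrightarrow X_k^\sharp$. The quadric $Q_v$ maps isomorphically onto the contact locus of $X_k^\sharp$ determined by $\rho v$. So the pair $\{\rho e_1(v),\rho e_2(v)\}$ consists of distinct vectors and depends only on $\rho v$.

We have $T_x+T_{x_1}=\Theta_{v_1}$ for a general $v_1\in T$. Then $\rho v_1$ lies in the kernel of the second fundamental form of $X_k^\sharp$, so $\rho v_1=0$. For a branch $e_1$ near $v_1$, it follows that $\rho e_1(v_1+tv)/t$ is independent of $t$. Letting $t\to0$, we see that one member of the pair is $\rho\,(de_1)_{v_1}(v)$, which is linear in $v$. Hence $e_1,e_2$ are single-valued rational maps, and $\rho e_1,\rho e_2$ are linear.

This holds for all general $x_1,\dots,x_k$. So $e_1$ is linear modulo $\C x+T_I$ for every general set $I$ of $k+1$ points. The intersection of these spaces is $\C x+K$. Indeed $x$ is not in the span of $k+2$ general tangent spaces, so the coefficient of $x$ does not change when a point of $I$ is exchanged. Thus $e_1$ is linear modulo $\C x+K$.

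Suppose that $e_1$ has a pole, and let $v_0\in\Omega$ be a general point of the polar divisor. As $v\to v_0$, the direction of $e_1(v)$ tends to that of some $w\in T_x\cap K$. The surface $\Gamma_v$ contains a curve through $x$ in the plane $\langle o,x,e_1(v)\rangle$. In the limit we obtain an irreducible curve through $x$ in the plane $\langle o,x,w\rangle$, along which $T_z\subset\Theta_{v_0}$. This curve lies in $F$ and meets the line $\langle o,w\rangle\subset\P(K)$, contrary to \eqref{away}.

So $e_1$ and $e_2$, being homogeneous of degree one, are linear. They are complementary projections on each general $G(v)$, hence on $T$. The rulings through $x$ therefore sweep out two linear spaces $P_x^1,P_x^2\subset X'$, with tangent spaces $e_1T$ and $e_2T$. Let $a,b$ be their dimensions, so that $a+b=n$.

\medskip
\emph{Step 6: $X'$ is a birational projection of $\P^a\times\P^b$.}
Let $q'$ be the second fundamental form of $X'$ on $T$. Since $\delta(X')=2$, the kernel of $q'(v,\cdot)$ is one-dimensional, and it is spanned by $e_1v-e_2v$. So $q'(e_1v,\cdot)$ is injective on $e_2T$. It follows that $P_x^1$ is the unique maximal linear subspace of $X'$ containing the ruling with direction $e_1v$. The same holds for $P^2_x$.

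Fix a general point $x_0$. The two families of rulings of $Q_{x_0,x}$ transport the labels $1,2$ from $x_0$ to $x$, so $P_x^1$ and $P_x^2$ depend rationally on $x$. By the uniqueness just proved, $P^i_{x'}=P^i_x$ for general $x'\in P_x^i$. For general $x,x'$, the spaces $P_x^1$ and $P^2_{x'}$ meet at a general point of $Q_{x,x'}$. They are transversal there, so they meet nowhere else. Hence
\[f=(f_1,f_2):X'\dashrightarrow P^1_{x_0}\times P^2_{x_0},\qquad x\mapsto(P_x^2\cap P^1_{x_0},\ P_x^1\cap P^2_{x_0})\]
is birational.

For general $x'\in P_x^1$, the quadric $Q_{f_1(x),x'}$ contains the line $\langle x,x'\rangle$, and its other rulings show that $f_1$ maps this line isomorphically onto a line. So $f_1$ is linear on $P_x^1$, and likewise $f_2$ is linear on $P_x^2$. Write $P^i_{x_0}=\P(A_i)$. Then $\psi=f^{-1}$ is given by bilinear forms, that is, by a surjection $A_1\otimes A_2\to V/\C o$. In particular $3n+1<N\le(a+1)(b+1)$, so $a,b\ge3$.

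We have $Q=\psi(\ell_1\times\ell_2)$ for general lines $\ell_i\subset\P(A_i)$. The space $\hat\ell_1\otimes A_2+A_1\otimes\hat\ell_2$ maps onto $T_xX'+T_{x'}X'$. Both have dimension $2n$, so this map is injective. Hence $\psi$ is defined and is an immersion along $\ell_1\times\ell_2$. By Zariski's main theorem it is there an open immersion into the normalization of $X'$. Since $o\notin\Gamma$, the map $f$, viewed as a rational map on $X$, is regular along $\Gamma$, and $f^*\mathcal O(1,1)=H$ on $\Gamma$.

\medskip
\emph{Step 7: $f$ is a finite morphism on $X$.}
Let $L_i$ be the divisor class on $X$ of the linear system without fixed components which defines $f_i$. Let $D_x^i\subset X$ be the closure of the preimage of $P_x^i\cap U$. It is a hypersurface of dimension at least $3$ in $\langle o,P_x^i\rangle$. We use the fact that the Picard group of any such hypersurface, even a singular or reducible one, is $\Z H$ \cite[XII, 3.7]{SGA}.

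Let $\ell\subset P_x^1$ be a ruling of a general $Q$. As $\ell\subset U$, its preimage in $X\setminus\{o\}$ is a complete curve. This curve is the section of $D_x^1$ by the plane $\langle o,\ell\rangle$, so $o\notin D_x^1$. It has a component in $\Gamma$, on which $L_2$ and $H-L_1$ have degree zero. Hence $L_2$ and $H-L_1$ are trivial on $D_x^1$. The same holds with the indices exchanged.

Fix a general $D'=D^2_{x'}$. On $D'$ we have $L_2=H$, and $f_2$ is the projection from $o\notin D'$. So the system defining $f_2$ has no base point on $D'$.

Let $z\in X$ be any point. It lies on the support $D$ of a limit of the cycles $D_x^1$. This is again a hypersurface in a $\P^{a+1}$. Degrees are preserved in the limit, so $L_2$ and $H-L_1$ are trivial on $D$. Moreover $D$ meets $D'$, because a general $D_x^1$ does. If $z$ were a base point of $f_2$, then all of $D$ would be in the base locus, and this is impossible. So $f_2$ is a morphism, and so is $f_1$.

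The linear forms vanishing at $o$ define $\psi\circ f$ and have no fixed divisor. Hence $L_1+L_2\sim H+E$, where $E$ is the fixed divisor of the corresponding bilinear forms. The class of $E$ is trivial on $D$ and on $D'$. If $z\in E$, then $E$ contains $D$, so it meets and therefore contains the general $D'$, which is absurd. Thus $E=0$, the morphism $f$ is finite, and
\[(V/\C o)^*\subset A_1^*\otimes A_2^*\subset H^0(X,H).\]

Choose $t\in V^*$ with $t(o)\ne0$. Since $\deg f\ge d\ge2$, the form $t$ is not in $A_1^*\otimes A_2^*$. The system $(A_1^*\otimes A_2^*)\oplus\C t$ contains $V^*$. It embeds $X$ as a divisor in the cone over $\P^a\times\P^b$, and this divisor misses the vertex. The homogeneous coordinate ring of the Segre variety is normal, so the divisor is cut out by the minimal polynomial of $t$, which is monic of degree $\deg f$. This proves (ii).
\end{proof}

\begin{Remk}\label{sharp}
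\begin{itemize}
\item[(a)] Every smooth hypersurface section as in Theorem \ref{main}(ii) is secant defective. Indeed its secant variety lies in the cone over $S(\P^a\times\P^b)$, which has dimension $2n$. For $a=b=2$ these are the examples discussed in \cite{FR,H,CCR}. If the hypersurface has degree $d\ge2$, then
\[K_X=(d-a-2)L_1+(d-b-2)L_2.\]
A conic through two general points would have anticanonical degree $n+4-2d\le n$, whereas at least $n+1$ is required. So $X$ is not conic-connected. It is of general type for $d>\max\{a,b\}+2$.
\item[(b)] The same construction over a Grassmannian of lines, with $d$ large, gives manifolds of general type with $\delta=3$ and $N=(n+2)(n+4)/8$. So the leading term in Theorem \ref{bounds}(i) is optimal for $\delta=1$ and $\delta=3$. The Grassmannians themselves show that the leading term in Theorem \ref{bounds}(ii) is optimal.
\end{itemize}
\end{Remk}

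We can now state the classification in full.

\begin{Coro}\label{list}
Let $X\subset\P^N$ be a nondegenerate secant defective manifold of dimension $n$. Assume one of the following:
\begin{itemize}
\item[(A)] $N>(n+3)(n+8)/6$;
\item[(B)] $N\ge n^2/8+2n$, and $X$ is conic-connected or $\delta\ge3$.
\end{itemize}
Then $\delta\le2$, and $X$ is an isomorphic projection of one of these manifolds:
\begin{itemize}
\item[(i)] $v_2(\P^n)\subset\P^{M(n)}$;
\item[(ii)] $B^n_s\subset\P^{M(n)-\binom{s+2}2}$, with $0\le s\le n-2$;
\item[(iii)] $\P^a\times\P^b\subset\P^{ab+a+b}$, with $a+b=n$;
\item[(iv)] a smooth hyperplane section of $\P^a\times\P^b$, with $a,b\ge2$ and $a+b=n+1$;
\item[(v)] a smooth section of the cone in $\P^{(a+1)(b+1)}$ over $\P^a\times\P^b$, with $a+b=n$, by a hypersurface of degree at least $2$ missing the vertex.
\end{itemize}
Conversely, all the manifolds \textup{(i)--(v)} are secant defective.
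\end{Coro}

\begin{proof}
Under (A), Theorem \ref{main} shows that $X$ is as in (v), or is conic-connected and not prime Fano. Under (B) the latter holds by Theorem \ref{bounds}(ii). It remains to apply Theorem \ref{IR} to the linearly normal embedding of $X$. Conversely, the manifolds (i)--(iv) are conic-connected, hence secant defective, and (v) is treated in Remark \ref{sharp}(a).
\end{proof}

\begin{Ex}[Secant defective manifolds of dimension $20$]
Here $M(20)=230$, and the theorem of \cite{H} covers $N\ge212$. Corollary \ref{list} covers $N\ge108$. In this range $X$ is an isomorphic projection of one of the following:
\begin{itemize}
\item[(i)] $v_2(\P^{20})$, or $B^{20}_s$ with $0\le s\le14$;
\item[(ii)] $\P^a\times\P^{20-a}$ with $7\le a\le10$;
\item[(iii)] a smooth hyperplane section of $\P^a\times\P^{21-a}$ with $6\le a\le10$;
\item[(iv)] a smooth hypersurface section, of any degree $d\ge2$, of the cone over $\P^a\times\P^{20-a}$ with $7\le a\le10$.
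\end{itemize}
\end{Ex}

\begin{thebibliography}{MSS}

\bibitem[AG]{AG} M. A. Akivis and V. V. Goldberg, \emph{Differential geometry of varieties with degenerate Gauss maps}, Springer, New York, 2004.

\bibitem[CC]{CC} L. Chiantini and C. Ciliberto, \emph{On the dimension of secant varieties}, J. Eur. Math. Soc. \textbf{12} (2010), 1267--1291.

\bibitem[CCR]{CCR} L. Chiantini, C. Ciliberto and F. Russo, \emph{On secant defective varieties, in particular of dimension 4}, Math. Z. \textbf{311} (2025), article 51.

\bibitem[FR]{FR} T. Fujita and J. Roberts, \emph{Varieties with small secant varieties: the extremal case}, Amer. J. Math. \textbf{103} (1981), 953--976.

\bibitem[FH]{FH} W. Fulton and J. Hansen, \emph{A connectedness theorem for projective varieties, with applications to intersections and singularities of mappings}, Ann. of Math. \textbf{110} (1979), 159--166.

\bibitem[G]{SGA} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, Amsterdam, 1968.

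\bibitem[H]{H} K. Han, \emph{Classification of secant defective manifolds near the extremal case}, arXiv:1108.4264.

\bibitem[HM]{HM} J.-M. Hwang and N. Mok, \emph{Varieties of minimal rational tangents on uniruled projective manifolds}, in: Several complex variables, MSRI Publ. \textbf{37}, Cambridge Univ. Press, 1999, 351--389.

\bibitem[IR]{IR} P. Ionescu and F. Russo, \emph{Conic-connected manifolds}, J. Reine Angew. Math. \textbf{644} (2010), 145--157.

\bibitem[L]{L} J. M. Landsberg, \emph{On degenerate secant and tangential varieties and local differential geometry}, Duke Math. J. \textbf{85} (1996), 605--634.

\bibitem[MSS]{MSS} R. Mu\~noz, J. C. Sierra and L. E. Sol\'a Conde, \emph{Tangential projections and secant defective varieties}, Bull. Lond. Math. Soc. \textbf{39} (2007), 949--961.

\bibitem[Z]{Z} F. L. Zak, \emph{Tangents and secants of algebraic varieties}, Transl. Math. Monogr. \textbf{127}, Amer. Math. Soc., Providence, 1993.

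\end{thebibliography}

\end{document}
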